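\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathsf{g}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp rate for a walk driven by symmetric exclusion]{The sharp rate in the quenched invariance principle for a variable speed walk driven by symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of the error in the quenched functional central limit theorem of Menezes, Peterson and Xie for a symmetric walk on $\ZZ$ whose jump rate is set by a simple symmetric exclusion process. For every $p\ge1$, the $p$-Wasserstein distance in the uniform norm between the quenched law of the rescaled path and Wiener measure has order $n^{-1/4}$ in probability. Its almost sure upper envelope has order $n^{-1/4}\sqrt{\log\log n}$. The same holds for the Kolmogorov distance at time $n$, and the rescaled error in the distribution function converges to an explicit Gaussian process. In higher dimensions the variance is given by the same formula and the rate is $n^{-1/2}$ up to logarithms.
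\end{abstract}

\maketitle

\section{Introduction}

We determine how fast a symmetric random walk driven by the simple symmetric exclusion process (SSEP) converges to Brownian motion under its quenched law. The walk jumps to each neighbour at rate $1-\lambda$ when it sits on a particle and at rate $1$ when it sits on a hole. Walks on the SSEP are a standard example of motion in a conservative, slowly mixing environment; see \cite{HS,HKT} for walks with a local drift.

Our walk has no drift, so its environment is balanced. A quenched invariance principle for time-dependent balanced environments was proved in \cite{DGR}. Menezes, Peterson and Xie \cite{MPX} treated the present model on $\ZZ$ directly, including the non-elliptic case $\lambda=1$, and computed the limiting variance. Their quantitative statement is an annealed bound $O(t^{-1/15})$ on the probability that the quadratic variation deviates from its linear asymptotics by $\epsilon t$. We know of no later rate for this model. For static, i.i.d., uniformly elliptic balanced environments in $d\ge2$, Berry--Esseen bounds were proved in \cite{GPT,GT}; the exponents in \cite{GT} range from $1/10$ to $1/5$. Rates for other static models appear in \cite{Mou12,AN,AP}. These bounds concern one-time distributions or hitting times, rather than the whole path.

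Here we prove matching upper and lower bounds on path space, and we identify the first correction to the quenched central limit theorem. The main difficulty is the following. The quadratic variation at time $n$ fluctuates on the scale $n^{3/4}$, as does the occupation time of a site \cite{Kip}. Given only this information, the Skorokhod embedding and the usual martingale Berry--Esseen bounds (see \cite{Mou13}) yield a rate no better than $n^{-1/8}$. The true rate is $n^{-1/4}$, and to reach it we use the size of the fluctuations on all time scales.

We estimate these fluctuations by combining an algebraic identity from \cite{MPX} with the resolvent method of \cite{KV}. We then move the law of Brownian motion to that of the walk along a Lindeberg interpolation, and follow the flow lines of the resulting continuity equation. The velocity splits into dyadic pieces, each acting on a short stretch of the path, so that errors made at different times do not accumulate. The dyadic viewpoint goes back to \cite{KMT}. Bounding Wasserstein distances by a velocity field obtained from Gaussian integration by parts is the method of \cite{LNP,Bon}, and \cite{FKS} combine it with Lindeberg's argument for the terminal value of a martingale. Our bound on the Kolmogorov distance uses smoothing in the manner of \cite{Bol}.

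\section{Model and statement of the theorems}

Fix $d\ge1$, $\rho\in(0,1)$ and $\lambda\in(0,1]$. (If $\lambda=0$ or $\rho\in\{0,1\}$, the jump rate is constant.) Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ be the Laplacian of $\ZZ^d$. The pair $(\eta(t),X_t)$ is the Markov process on $\{0,1\}^{\ZZ^d}\times\ZZ^d$ with generator
\[
Lf(\eta,x)=\sum_{\{y,z\}:\,y\sim z}\big[f(\eta^{y,z},x)-f(\eta,x)\big]+(1-\lambda\eta_x)\,\Delta f(\eta,\cdot)(x),
\]
where $\eta^{y,z}$ is $\eta$ with the values at $y$ and $z$ exchanged. We take $X_0=0$ and let $\eta(0)$ be product Bernoulli$(\rho)$. Write $Q$ for the law of the trajectory $\eta=(\eta(t))_{t\ge0}$, $P^\eta$ for the quenched law of $X$, and $\PP$ for the joint law. Put
\[
\bar c=\frac{2-\lambda-\lambda\rho}{2-\lambda+\lambda\rho},\qquad \sigma^2=2\bar c,\qquad
\kappa=\frac{\lambda}{2-\lambda+\lambda\rho},\qquad \beta=\kappa(1+\bar c)=-\frac{\partial\bar c}{\partial\rho}.
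\]
Then $\sigma^2=2-4\lambda\rho/(2-\lambda(1-\rho))$ is the variance found in \cite{MPX}.

Let $B$ be a standard Brownian motion in $\RR^d$ and let $|\cdot|$ be the maximum norm. For $p\ge1$ define
\[
\W_p(n)=\inf\Big(E\sup_{t\in[0,1]}\Big|\frac{X_{nt}}{\sigma\sqrt n}-B_t\Big|^p\Big)^{1/p},
\]
where the infimum is over all couplings of $P^\eta$ with the law of $B$. When $d=1$, also define
\[
D_n=\sup_{x\in\RR}\big|P^\eta(X_n\le x\sigma\sqrt n)-\Phi(x)\big|,
\]
where $\Phi$ is the standard normal distribution function. Both quantities are functions of $\eta$. The main theorem of \cite{MPX} follows once $\W_1(n)\to0$ almost surely. Our main result gives the exact order of this convergence.

\begin{theorem}\label{t1}
Let $d=1$. Let $\delta_n$ denote either $D_n$, or $\W_p(n)$ for a fixed $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] For every $q<\infty$ we have $\sup_n n^{1/4}\|\delta_n\|_{L^q(Q)}<\infty$. Conversely,
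\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}Q\big(n^{1/4}\delta_n\le\epsilon\big)=0 .
\]
\item[(b)] There are deterministic constants $0<a<C<\infty$ such that, $Q$-almost surely,
\[
a\le\limsup_{n\to\infty}\frac{n^{1/4}\,\delta_n}{\sqrt{\log\log n}}\le C .
\]
\end{enumerate}
\end{theorem}

The lower bounds come from the next theorem and its proof. Let $\gamma_t$ be the $N(0,t)$ density. Let $\Y$ be the equilibrium fluctuation field of the SSEP, that is, the centred Gaussian field with
\[
E\big[\Y_s(f_1)\Y_t(f_2)\big]=\rho(1-\rho)\int_\RR f_1\,(\gamma_{2|t-s|}*f_2)\dd y .
\]

\begin{theorem}\label{t2}
Let $d=1$. Under $Q$, the functions
\[
\G_n(x)=n^{1/4}\big(P^\eta(X_n\le x\sqrt n)-\Phi(x/\sigma)\big)
\]
converge in law, uniformly in $x\in\RR$, to the continuous Gaussian process
\[
\G(x)=-\beta\int_0^1\Y_t\Big(\gamma_{\sigma^2t}(\cdot)\,\gamma'_{\sigma^2(1-t)}(x-\cdot)\Big)\dd t .
\]
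In particular $n^{1/4}D_n$ converges in law to $\sup_x|\G(x)|$. Moreover,
\begin{equation}\label{varclt}
\frac{E^\eta X_n^2-\sigma^2n}{n^{3/4}}\ \Longrightarrow\
N\Big(0,\ \frac{32\,\beta^2\rho(1-\rho)}{3\sqrt{2\pi}\,\big(\sqrt{2+\sigma^2}+\sqrt2\,\sigma\big)}\Big).
\end{equation}
\end{theorem}

Uniform convergence in law means here that $\sup|\G_n-G_n|\to0$ in probability, for some random $G_n\in C_0(\RR)$ that converge in law to $\G$ in $C_0(\RR)$.

The upper bounds extend to higher dimensions, where the rate is faster.

\begin{theorem}\label{t3}
Let $d\ge2$ and $p\in[1,\infty)$. There are constants $0<a<C<\infty$ such that, $Q$-almost surely, for all large $n$,
\[
a\,n^{-1/2}\le\W_p(n)\le C(\log n)^{7/2}\,n^{-1/2}.
\]
\end{theorem}

We do not determine the best power of the logarithm in Theorem \ref{t3}, or the value of the limit superior in Theorem \ref{t1}(b).

\section{Proofs}

Let $c_t=1-\lambda\eta_{X_t}(t)$ and $\bar\eta_x=\eta_x-\rho$. Under $P^\eta$ each coordinate of $X$ is a martingale with predictable quadratic variation $\sigma^2t+2A_t$, where
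\[
A_t=\int_0^t(c_s-\bar c)\dd s .
\]
We set $A_t=0$ for $t\le0$, and note that $|\dot A|\le1$. Checking the two possible values of $\eta_{X_t}(t)$ gives
\begin{equation}\label{alg}
c_t-\bar c=-\kappa\,(1+c_t)\,\bar\eta_{X_t}(t).
\end{equation}
Thus $A$ is a multiple of the additive functional studied in \cite{MPX}.

We write $\|Z\|_{p,\eta}=(E^\eta|Z|^p)^{1/p}$ and $\|Z\|_{p,q}=\big\|\,\|Z\|_{p,\eta}\big\|_{L^q(Q)}$. For $p\le q$ we have $\|Z\|_{p,q}\le\|Z\|_{L^q(\PP)}$, with equality when $p=q$. Constants $a,C>0$ may change from line to line. They depend only on $d,\lambda,\rho$ and on parameters declared fixed; in Sections \ref{s:qv} and \ref{s:coup} any dependence on $p$ or $q$ is displayed. Auxiliary facts are collected in Section \ref{s:tech}.

\subsection{Proof of the bounds on the quadratic variation}\label{s:qv}

Fix $1\le r\le N$. Let $\pi_t$ be the transition kernel generated by $\Delta$, and let $g(x)=\int_0^\infty e^{-t/r}\pi_t(0,x)\dd t$. Then $(r^{-1}-\Delta)g=\mathbf 1_{\{0\}}$ and $\sum g=r$. Summation by parts and the bound $\pi_t(0,0)\le C(1+t)^{-d/2}$ give
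\begin{equation}\label{green}
\frac1r\sum_xg(x)^2+\sum_{\{x,y\}:\,x\sim y}(g(x)-g(y))^2=g(0)\le C\g,\qquad
\g=\begin{cases}\sqrt r,&d=1,\\ \log(2r),&d\ge2.\end{cases}
\end{equation}
Define
\[
\Psi_t(x)=\sum_yg(y-x)\bar\eta_y(t),\qquad
\Gamma_t(x)=|\Psi_t(x)|+\sqrt r\max_{y\sim x}|\Psi_t(y)-\Psi_t(x)| .
\]
The exclusion generator acts on $\Psi(x)$ as $\Delta$ does. Hence $L\Psi=(1+c)\Delta\Psi$, which is the identity of \cite{MPX}. Also $\Delta\Psi=r^{-1}\Psi-\bar\eta$. Dynkin's formula and \eqref{alg} now give
\begin{equation}\label{dec}
\kappa^{-1}A_t=\Psi_t(X_t)-\Psi_0(0)-M_t-M'_t-\frac1r\int_0^t(1+c_s)\Psi_s(X_s)\dd s .
\end{equation}
Here $M$ is the compensated sum of the jumps of $\Psi_t(X_t)$ caused by the walk, and it is a martingale under $P^\eta$. The process $M'$ is the compensated sum of the jumps caused by exchanges, and it is a martingale under $\PP$.

\begin{lemma}\label{l:incr}
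Put $\Lambda=\sqrt{N/r}$ if $d=1$ and $\Lambda=N^{d/2}$ if $d\ge2$. Let $2\le p\le q$, $0\le s\le t\le N$ and $T=\max(1,t-s)$. Then
\begin{align}
\|\Gamma_s(X_s)\|_{p,q}&\le C\Lambda^{1/p}\sqrt{qr\g},\label{e:field}\\
\|M_t-M_s\|_{p,q}&\le Cp\,\Lambda^{1/p}\sqrt{qT\g},\label{e:M}\\
\|M'_t-M'_s\|_{p,q}&\le C\sqrt{\g}\,\big(\sqrt{qT}+q\big),\label{e:M'}\\
\|A_t-A_s\|_{p,q}&\le Cp\,\Lambda^{1/p}\sqrt{qr\g}\qquad\text{if }t-s\le r.\label{e:A}
\end{align}
\end{lemma}

\begin{proof}
Partition $\ZZ^d$ into boxes $I$, of side $\lceil\sqrt r\rceil$ if $d=1$ and of side $1$ if $d\ge2$. We claim that
\begin{equation}\label{box}
\big\|\max_{x\in I}\Gamma_s(x)\big\|_{L^q(Q)}\le C\sqrt{qr\g}.
\end{equation}
Since $\eta(s)$ has a product law, Lemma \ref{l:conc}(i) and \eqref{green} give this bound for a single site. This settles $d\ge2$.

For $d=1$, let $\nabla\Psi(x)=\Psi_s(x+1)-\Psi_s(x)$ and $x_0=\min I-1$. For $x\in I$,
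\[
\nabla\Psi(x)=\nabla\Psi(x_0)+\sum_{x_0<y\le x}\big(r^{-1}\Psi_s(y)-\bar\eta_y(s)\big).
\]
By the single-site bound and Doob's inequality, $\max_{I\cup\{x_0\}}|\nabla\Psi|$ has $L^q$ norm at most $C\sqrt q\,r^{1/4}$. Summing gradients from $x_0$ bounds the norm of $\max_I|\Psi_s|$ by $C\sqrt q\,r^{3/4}$. This proves \eqref{box}.

By Lemma \ref{l:tail}, $P^\eta(X_s\in I)\le w_I:=Ce^{-\mathrm{dist}(0,I)/\sqrt N}$ for every $\eta$, and $\sum_Iw_I\le C\Lambda$. Hence $E^\eta\Gamma_s(X_s)^p\le\sum_Iw_I\max_I\Gamma_s^p$. Minkowski's inequality in $L^{q/p}(Q)$ gives \eqref{e:field}.

The jump of $M$ at time $v$ is at most $r^{-1/2}\Gamma_v(X_{v-})$ in absolute value. So \eqref{e:M} follows from Lemma \ref{l:ros}, \eqref{e:field} and Minkowski's inequality in $L^{q/p}(Q)$.

By \eqref{green}, the jumps of $M'$ are bounded by $\sqrt{g(0)}$, and $\langle M'\rangle_t-\langle M'\rangle_s\le g(0)(t-s)$. Lemma \ref{l:conc}(ii) gives \eqref{e:M'}.

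If $q\le r$, then \eqref{e:A} follows from \eqref{dec} and the previous three bounds. If $q>r$, it follows from $|A_t-A_s|\le r\le\sqrt{qr}$.
\end{proof}

\begin{remark}
For $d=1$, taking $r=N=t$ and $p=q$ gives $\|A_t\|_{L^q(\PP)}\le Cq^{3/2}t^{3/4}$. So the bound $O(t^{-1/15})$ of \cite{MPX} improves to $\PP(|A_t|\ge\epsilon t)\le C\exp(-a\epsilon^{2/3}t^{1/6})$.
\end{remark}

Define the quenched modulus of continuity
\[
\omega(r)=\omega_{N,p}(r)=\Big\|\sup_{0\le s\le t\le N,\ t-s\le r}|A_t-A_s|\Big\|_{p,\eta}.
\]

\begin{proposition}\label{p:mod}
Let $N\ge2$ be a power of $2$ and let $32\le p\le q$. If $d=1$, there is a random variable $K=K_{N,p}\ge1$ such that
\begin{equation}\label{K}
\omega(r)\le KN^{3/4}(r/N)^{2/3}\quad\text{for all }r\ge1,\qquad\|K\|_{L^q(Q)}\le Cp\sqrt q .
\end{equation}
If $d\ge2$, then $\|\omega(r)\|_{L^q(Q)}\le Cp\sqrt q\,N^{d/p}\sqrt{r\log N}$ for all $r\ge1$.
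\end{proposition}

\begin{proof}
Let $\Omega_i=\max_{0\le k<N2^{-i}}|A_{(k+1)2^i}-A_{k2^i}|$. Splitting an interval into dyadic intervals and two end pieces gives
\[
\omega(2^j)\le2+2\sum_{i=0}^j\|\Omega_i\|_{p,\eta}\qquad(2^j\le N).
\]
Bound $\Omega_i^p$ by the sum over $k$. Then $\|\Omega_i\|_{p,q}$ is at most $(N2^{-i})^{1/p}$ times the right side of \eqref{e:A} with $r=2^i$. For $d\ge2$, sum over $i$ and use the monotonicity of $\omega$. For $d=1$, since $3/(2p)<1/20$, we get
\[
\|\omega(2^j)\|_{L^q(Q)}\le Cp\sqrt q\,N^{3/4}(2^j/N)^{7/10}.
\]
As $7/10>2/3$, we may take $K=1+2\sum_{1\le2^j\le N}\omega(2^j)N^{-3/4}(2^j/N)^{-2/3}$.
\end{proof}

\subsection{Proof of the coupling estimate}\label{s:coup}

In this subsection $\eta$ is fixed. The symbols $E$ and $\|\cdot\|_p$ refer to $P^\eta$ together with independent auxiliary randomness, and $(\mathcal F_s)$ is the filtration of $X$.

\begin{proposition}\label{p:coup}
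Let $N\ge2$ be an integer and $p\ge2$. Put $r_j=2^jp$, and let $J\ge0$ be the least integer with $r_J\ge N$. Then
\[
\sqrt N\,\W_p(N)\le Cp^{3/2}N^{1/p}+C\sqrt p\sum_{j=1}^J\Big(\frac N{r_j}\Big)^{1/p}\frac{\omega(r_j)}{\sqrt{r_j}} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the interpolation.} We follow $X$ up to time $s$ and continue with a Gaussian process whose clock gradually releases the accumulated defect $A_s$.

Fix a smooth probability density $\varphi$ with compact support in $(0,\bar c/2)$. For $u\ge0$ let
\[
\alpha_s(u)=\bar cu+2\int(A_{s-\theta u}-A_s)\varphi(\theta)\dd\theta,\qquad
b_s(u)=\int(1+\theta)\dot A_{s-\theta u}\,\varphi(\theta)\dd\theta .
\]
Both are $\mathcal F_s$-measurable. Since $|\dot A|\le1$, the function $\alpha_s$ is nondecreasing, and $|b_s|\le2$. For $t>s$ and almost every $s$,
\begin{equation}\label{dvar}
\frac{\mathrm d}{\mathrm ds}\big[\alpha_s(t-s)+\bar c(t-s)\big]=2\big(b_s(t-s)-c_s\big).
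\end{equation}
Put $\varphi_0=(1+\theta)\varphi$ and $\varphi_1=-(\theta\varphi_0)'$. Differentiating in $u$ and integrating by parts in $\theta$ gives, for $u>0$,
\begin{equation}\label{bform}
b_s(u)=\frac1u\int(A_{s-\theta u}-A_s)\varphi_0'\dd\theta,\qquad
ub_s'(u)=\frac1u\int(A_{s-\theta u}-A_s)\varphi_1'\dd\theta .
\end{equation}

Let $B',B''$ be standard Brownian motions and $\zeta_1,\dots,\zeta_N$ standard Gaussian vectors in $\RR^d$, all independent of each other and of $X$. For $s\in[0,N]$ define $Y^s\in(\RR^d)^N$ by
\[
Y^s_t=X_{s\wedge t}+B''_{\alpha_s((t-s)_+)}+\sqrt{\bar c}\,B'_{(t-s)_+}+p\,\zeta_t,\qquad t=1,\dots,N.
\]
Then $Y^N=(X_t+p\zeta_t)_t$. Since $\alpha_0(u)=\bar cu$, the vector $Y^0$ has the law of $(\sigma B_t+p\zeta_t)_t$.

Given $s$ and a coordinate $i\le d$, we identify a function $k$ on $(0,\infty)$ with the vector $(k(t-s)\mathbf 1_{\{t>s\}}e_i)_{t\le N}$. We write $\partial_k$ for the derivative in this direction, and $H_0$ for the constant function $1$.

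Let $F\in C_c^\infty((\RR^d)^N)$. Given $\mathcal F_s$, the vector $Y^s$ is Gaussian with mean $(X_{s\wedge t})_t$. Its covariance is Lipschitz in $s$, and the derivative of the covariance is given by \eqref{dvar} at $t\wedge t'$. By Dynkin's formula, $s\mapsto EF(Y^s)$ is absolutely continuous, with derivative $\sum_{i\le d}(T_1+T_2)$, where
\begin{align*}
T_1&=E\sum_{t,t'>s}b_s(t\wedge t'-s)\,\partial_{t,i}\partial_{t',i}F(Y^s),\\
T_2&=E\,c_s\big[F(Y^s+H_0)+F(Y^s-H_0)-2F(Y^s)-\partial_{H_0}^2F(Y^s)\big]\\
&=E\,c_s\int_{-1}^1\frac{(1-|\theta|)^3}{6}\,\partial^4_{H_0}F(Y^s+\theta H_0)\dd\theta .
\end{align*}

\emph{Step 2: the velocity.} We show that
\begin{equation}\label{vel}
\frac{\mathrm d}{\mathrm ds}EF(Y^s)=\sum_{j=0}^JE\big[\nabla F(Y^s)\cdot V^j_s\big],
\end{equation}
for random vectors $V_s^j$ that do not depend on $F$, vanish at all indices $t\notin(s,s+r_{j+1}]$, and satisfy
\begin{equation}\label{velbd}
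\big\||V^j_s|\big\|_p\le\epsilon_j:=C(p/r_j)^{3/2}+C\sqrt p\,r_j^{-3/2}\omega(r_j)\mathbf 1_{\{j\ge1\}} .
\end{equation}

Fix $s$ and $i$. Suppose that $k=k^1+k^2$, where $k^1(0)=0$ and $(k^1)'\in L^2$, and set
\[
\I(k)=\bar c^{-1/2}\int_0^\infty(k^1)'(u)\dd B'^{\,i}_u+p^{-1}\sum_{s<t\le N}k^2(t-s)\zeta^i_t .
\]
For bounded $f$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
E\big[f(Y^s+k)\,\big|\,\mathcal F_s\big]=E\big[f(Y^s)\,e^{\I(k)-\frac12\Var\I(k)}\,\big|\,\mathcal F_s\big].
\end{equation}
Here $k$ may be $\mathcal F_s$-measurable, and the variance is conditional on $\mathcal F_s$. Differentiating \eqref{CM} replaces $\partial_k$ by the weight $\I(k)$.

For $j\ge1$, let $H_j$ be $0$ on $[0,r_{j-1}]$, $1$ on $[r_j,\infty)$, and linear in between. For these functions take $k^2=0$, and for $H_0$ take $k^1=H_1$. Then $\Var\I(H_j)\le C/r_j$ for all $j\ge0$. Put
\[
h_j=H_j-H_{j+1},\qquad\tilde H_j=H_j+H_{j+1}.
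\]
We have $0\le h_j\le1$. The function $h_j$ vanishes beyond $r_{j+1}$, and also below $r_{j-1}$ if $j\ge1$. The function $H_{J+1}$ vanishes on $[0,N]$.

For $T_2$ we telescope:
\[
\partial_{H_0}^4=\sum_{j=0}^J\partial_{h_j}\sum_{l=0}^3\partial_{H_j}^l\partial_{H_{j+1}}^{3-l}.
\]
Let $k_1,k_2,k_3\in\{H_j,H_{j+1}\}$. Apply \eqref{CM} to $f=\partial_{h_j}F$ and $k=\theta H_0+\sum_mz_mk_m$, and differentiate once in each $z_m$ at $z=0$. This writes $\partial_{k_1}\partial_{k_2}\partial_{k_3}f(Y^s+\theta H_0)$, in conditional mean, as $f(Y^s)$ times the weight
\[
e^{\theta\I(H_0)-\frac12\theta^2\Var\I(H_0)}\big(\xi_1\xi_2\xi_3-\xi_1C_{23}-\xi_2C_{13}-\xi_3C_{12}\big).
\]
Here $\xi_m=\I(k_m)-\theta\,\mathrm{Cov}(\I(k_m),\I(H_0))$ and $C_{mm'}=\mathrm{Cov}(\I(k_m),\I(k_{m'}))$. The exponential is bounded in $L^{2p}$, because $\Var\I(H_0)\le C/p$. The polynomial has $L^{2p}$ norm at most $C(p/r_j)^{3/2}$. So $T_2$ contributes to $V^j_s$ a random multiple of $h_j$ that satisfies \eqref{velbd}.

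For $T_1$ we use that, for $u,u'\in(0,N]$,
\[
1=\sum_{j=0}^J\big(H_j(u)H_j(u')-H_{j+1}(u)H_{j+1}(u')\big)
=\frac12\sum_{j=0}^J\big(h_j(u)\tilde H_j(u')+\tilde H_j(u)h_j(u')\big).
\]
Put $k_{j,u}(u')=b_s(u\wedge u')\tilde H_j(u')$. The summand of $T_1$ is symmetric in $(t,t')$, so
\[
T_1=\sum_{j=0}^J\sum_{t>s}E\big[h_j(t-s)\,\partial_{k_{j,t-s}}\partial_{t,i}F(Y^s)\big]
=\sum_{j=0}^J\sum_{t>s}E\big[\partial_{t,i}F(Y^s)\,h_j(t-s)\,\I(k_{j,t-s})\big].
\]

For $j=0$ and $u<r_1$, take $k^1=2b_s(u)H_1$. Then $k^2$ is bounded by $C$ and vanishes beyond $r_1=2p$, so $\Var\I(k_{0,u})\le C/p$. At most $2p+1$ values $u=t-s$ occur. The maximum of $|\I(k_{0,u})|$ over them therefore has $L^p$ norm at most $C$.

For $j\ge1$ and $u\in[r_{j-1},r_{j+1}]$, take $k^2=0$. Then
\[
\sqrt{\bar c}\,\I(k_{j,u})=\int_{r_{j-1}}^u(b_s\tilde H_j)'\dd B'^{\,i}+b_s(u)\int_u^{r_{j+1}}\tilde H_j'\dd B'^{\,i}.
\]
Let $\mathsf b_j$ be the supremum of $|b_s(u)|+u|b_s'(u)|$ over $[r_{j-1},r_{j+1}]$. By Doob's inequality, conditionally on $\mathcal F_s$, the supremum over $u$ of $|\I(k_{j,u})|$ has $L^p$ norm at most $C\sqrt p\,r_j^{-1/2}\mathsf b_j$. By \eqref{bform}, $\|\mathsf b_j\|_p\le C\omega(r_j)/r_j$. This proves \eqref{vel} and \eqref{velbd}.

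\emph{Step 3: the flow.} Let $\mu_s$ be the law of $Y^s$. Choose jointly Borel versions of $v^j_s(y)=E[V^j_s\mid Y^s=y]$ that vanish at the indices $t\notin(s,s+r_{j+1}]$. By \eqref{vel}, $\mu_s$ is weakly continuous and solves the continuity equation with velocity $\sum_jv^j_s$. Lemma \ref{l:super} provides a random curve $(y_s)$ with $y_s\sim\mu_s$ and $\dot y_s=\sum_jv_s^j(y_s)$. By Jensen's inequality, $\||v^j_s(y_s)|\|_p\le\epsilon_j$ for almost every $s$.

The field $v^j_s$ moves the coordinate $t$ only while $s\in[t-r_{j+1},t)$. Cover $[0,N]$ by $\lceil N/r_{j+1}\rceil$ intervals $S$ of length at most $r_{j+1}$. Then
\[
|y_N-y_0|\le2\sum_{j=0}^J\max_S\int_S|v^j_s(y_s)|\dd s,
\]
and therefore
\[
\big\||y_N-y_0|\big\|_p\le2\sum_{j=0}^J\lceil N/r_{j+1}\rceil^{1/p}\,r_{j+1}\epsilon_j .
\]
This is at most the bound in the proposition.

By gluing, we can realize $X$ and $B$ on one probability space so that $y_N=(X_t+p\zeta_t)_t$ and $y_0=(\sigma B_t+p\tilde\zeta_t)_t$, with $\tilde\zeta$ distributed as $\zeta$. The noise terms cost at most $Cp^{3/2}N^{1/p}$ in $L^p$. The oscillations of $X$ and $B$ on unit time intervals cost at most $CpN^{1/p}$, since the number of jumps of $X$ in such an interval is dominated by a Poisson$(2d)$ variable.
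\end{proof}

\subsection{Proof of the upper bounds}\label{s:upper}

Note that $\sqrt n\,\W_p(n)$ is nondecreasing in both $n$ and $p$. From now on $N$ is the power of $2$ with $N/2<n\le N$.

\begin{proof}[Proof of Theorem \ref{t3}]
For large $N$ take $p=q=\log N$ in Propositions \ref{p:mod} and \ref{p:coup}. Since $J\le C\log N$, we get
\[
\big\|\sqrt N\,\W_{\log N}(N)\big\|_{L^{q}(Q)}\le C(\log N)^{7/2}.
\]
By Markov's inequality, the random variable exceeds $e$ times this bound with probability at most $1/N$. The Borel--Cantelli lemma and monotonicity give the upper bound. For the lower bound, every coupling satisfies $E|X_n-\sigma B_n|\ge E\,\mathrm{dist}(\sigma B_n,\ZZ^d)\ge a$.
\end{proof}

In the rest of the paper $d=1$, except in Lemmas \ref{l:conc}--\ref{l:super}. For fixed $p\ge32$, Proposition \ref{p:coup} and \eqref{K} give
\begin{equation}\label{Wup}
\W_p(n)\le CN^{1/p-1/2}+CKN^{-1/4}\sum_{j=1}^J(r_j/N)^{1/6-1/p}\le CKn^{-1/4}.
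\end{equation}

To treat $D_n$ we use an integration by parts. Let $U$ be a process with uniformly Lipschitz paths, adapted to the walk under $P^\eta$. Let $\Theta$ be a smooth function with bounded derivatives. The product rule and Dynkin's formula give
\begin{multline}\label{ibp}
E^\eta\int_{s_0}^{s_1}\Theta(s,X_s)\dd U_s=E^\eta\big[(U_{s_1}-U_{s_0})\Theta(s_1,X_{s_1})\big]\\
-E^\eta\int_{s_0}^{s_1}(U_s-U_{s_0})(\partial_s+c_s\Delta)\Theta(s,X_s)\dd s .
\end{multline}

Let $m=n^{2/5}$ and $\epsilon_n=\sqrt{m/n}=n^{-3/10}$. Let $\chi$ be a random variable, independent of $B$, with a smooth density supported in $[-1,1]$. Define
\[
u_x(s,y)=P\big(y+\sigma B_{n-s}\le x\sqrt n+\sqrt m\,\chi\big).
\]
For $0\le\theta\le1$ put
\[
G_n^\theta(x)=n^{1/4}E^\eta\int_0^{\theta n}\partial_y^2u_x(s,X_s)\dd A_s,\qquad G_n=G_n^1,
\]
and let $\theta_k=1-2^{-k}$.

\begin{lemma}\label{l:kol}
Let $K=K_{N,32}$. For all $x$,
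\begin{equation}\label{sand}
G_n(x-\epsilon_n)-Cn^{-1/20}\le\G_n(x)\le G_n(x+\epsilon_n)+Cn^{-1/20}.
\end{equation}
For every integer $l\ge0$ with $2^{-l}n\ge m$,
\begin{equation}\label{tailG}
\sup_x|G_n(x)-G_n^{\theta_l}(x)|\le CK2^{-l/7}+CK^2n^{-1/100}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_su_x=-\bar c\,\partial_y^2u_x$ and $|\Delta u_x-\partial_y^2u_x|\le C(n-s+m)^{-2}$. By Dynkin's formula,
\[
E^\eta u_x(n,X_n)-u_x(0,0)=n^{-1/4}G_n(x)+O(1/m).
\]
Moreover $u_{x-\epsilon_n}(n,y)\le\mathbf 1_{\{y\le x\sqrt n\}}\le u_{x+\epsilon_n}(n,y)$ and $|u_{x\pm\epsilon_n}(0,0)-\Phi(x/\sigma)|\le C\epsilon_n$. This gives \eqref{sand}.

Let $\tau_k=2^{-k}n$, and let $k_*$ be the largest $k$ with $\tau_k\ge m$. Put $S_k=[\theta_kn,\theta_{k+1}n]$ for $k<k_*$, and $S_{k_*}=[\theta_{k_*}n,n]$. On $S_k$ the quantity $n-s+m$ is comparable to $\tau_k$. Hence, for $s\in S_k$ and $1\le j\le4$,
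\[
|\partial_y^ju_x(s,y)|\le C\tau_k^{-j/2}e^{-|y-x\sqrt n|/\sqrt{\tau_k}}.
\]
Apply \eqref{ibp} with $U=A$, then H\"older's inequality and \eqref{K}. The contribution of $S_k$ to $G_n(x)$ is at most
\begin{equation}\label{block}
CK2^{k/3}\sup_{s\in S_k}\Big(E^\eta e^{-|X_s-x\sqrt n|/\sqrt{\tau_k}}\Big)^{31/32}.
\end{equation}

By \eqref{Wup} with $p=32$, for $s\le n$ there is a coupling in which $|X_s-\sigma B_s|\le CKn^{1/4+1/32}$ with probability at least $1-1/n$. So for $s\ge n/2$ the distribution functions of $X_s$ and $\sigma B_s$ differ by at most $CKn^{-7/32}$. The exponential in \eqref{block} has total variation $2$ as a function of $X_s$. Its mean is therefore at most $C(2^{-k/2}+Kn^{-7/32})$; for $k=0$ this bound is trivial. Thus \eqref{block} is at most
\[
CK2^{-k/7}+CK^22^{k/3}n^{-21/100}.
\]
Sum over $l\le k\le k_*$ and use $2^{k_*}\le n^{3/5}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t1}]
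Lemma \ref{l:kol} with $l=0$ gives
\[
n^{1/4}D_n\le CK+CK^2n^{-1/100}.
\]
Together with \eqref{Wup} and \eqref{K}, this proves the moment bound in (a). For fixed $p$, \eqref{K} also gives $Q(K_{N,p}>t)\le Ce^{-at^2}$. By the Borel--Cantelli lemma along the powers of $2$, almost surely $K_{N,p}\le C\sqrt{\log\log N}$ for all large $N$. This proves the upper bound in (b).
\end{proof}

\subsection{Proof of the fluctuation theorem and of the lower bounds}

Fix $\theta\in(0,1]$ and a smooth function $\phi$ on $[0,\theta]\times\RR$ that is bounded together with all its derivatives. Define
\begin{equation}\label{Zn}
k_s(y)=\phi\Big(\frac sn,\frac y{\sqrt n}\Big)\gamma_{\sigma^2s}(y),\qquad
Z_n(\phi)=\int_0^{\theta n}\sum_{y\in\ZZ}k_s(y)\bar\eta_y(s)\dd s .
\end{equation}
We write $Z\prec a_n$ if $\|Z\|_{L^q(\PP)}\le C_{q,\epsilon}\,n^\epsilon a_n$ for all $q<\infty$ and $\epsilon>0$, uniformly in any time parameters. Such bounds may be added, integrated and multiplied, and they are preserved by $E^\eta$.

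\begin{proposition}\label{p:exp}
We have
\[
E^\eta\int_0^{\theta n}\phi\Big(\frac sn,\frac{X_s}{\sqrt n}\Big)\dd A_s+\beta Z_n(\phi)\prec n^{11/16}.
\]
\end{proposition}

\begin{proof}
Use Section \ref{s:qv} with $r=n^{3/4}$, and put $\psi_s=r^{-1}\Psi_s(X_s)$. Lemma \ref{l:incr}, with $p=q$ large, gives for $s\le t\le n$ and $T=\max(1,t-s)$
\[
\psi_s\prec n^{-3/16},\qquad|M_t-M_s|+|M'_t-M'_s|\prec n^{3/16}\sqrt T .
\]
Applied with $T$ in place of $r$, it also gives $A_t-A_s\prec T^{3/4}$.

\emph{Step 1: replacing $A$ by the local density.} Since $(1+c_s)\dd s=(1+\bar c)\dd s+\dd A_s$, equation \eqref{dec} reads
\[
U_t:=A_t+\beta\int_0^t\psi_s\dd s=\kappa\big(r\psi_t-r\psi_0-M_t-M_t'\big)-\kappa\int_0^t\psi_s\dd A_s .
\]
The bracket is $\prec n^{11/16}$. For $t-s\le\sqrt n$, equation \eqref{dec} gives
\[
r(\psi_t-\psi_s)\prec n^{3/8}+n^{7/16}+n^{5/16},
\]
so $\psi_t-\psi_s\prec n^{-5/16}$. For such $s$ and $t$,
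\[
\int_s^t\psi_v\dd A_v=\psi_s(A_t-A_s)+\int_s^t(\psi_v-\psi_s)\dd A_v\prec n^{3/16}.
\]
Summing over at most $\lceil\sqrt n\rceil$ intervals gives $U_t\prec n^{11/16}$ for $t\le n$. By \eqref{ibp},
\[
E^\eta\int_0^{\theta n}\phi(s/n,X_s/\sqrt n)\dd U_s\prec n^{11/16}.
\]
It remains to compare $Z_n(\phi)$ with $\int_0^{\theta n}E^\eta R_s(X_s)\dd s$, where
\[
R_s(y)=\phi(s/n,y/\sqrt n)\,r^{-1}\Psi_s(y).
\]

\emph{Step 2: replacing $X$ by Brownian motion.} Extend $g$ and $\Psi_s$ to $\RR$ by linear interpolation. Then $|R_s|\le C$. By \eqref{box} and a union bound, the Lipschitz constant of $R_s$ on $[-n,n]$ is $\prec r^{-3/4}=n^{-9/16}$. Both $X_s$ and $\sigma B_s$ lie in $[-n,n]$ except with probability $Ce^{-\sqrt n}$. So \eqref{Wup} gives
\[
E^\eta R_s(X_s)-\int_\RR R_s(y)\gamma_{\sigma^2s}(y)\dd y\prec n^{-9/16}n^{1/4}=n^{-5/16}.
\]
The integral of this error over $s$ is $\prec n^{11/16}$.

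\emph{Step 3: removing the smoothing.} We have
\[
\int_\RR R_s\gamma_{\sigma^2s}\dd y=\sum_y(k_s*r^{-1}g)(y)\,\bar\eta_y(s).
\]
The function $r^{-1}g$ is a probability density on $\RR$, with first absolute moment at most $C\sqrt r$. For $1\le s\le\theta n$ and $z\in\RR$,
\[
\|k_s(\cdot-z)-k_s\|_{\ell^2(\ZZ)}\le C|z|s^{-3/4}.
\]
By Lemma \ref{l:conc}(i), replacing $k_s*r^{-1}g$ by $k_s$ costs $\prec\sqrt r\,s^{-3/4}$. The integral of this over $s$ is $\prec n^{5/8}$. The times $s\le1$ contribute $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $E^\eta X_n^2-\sigma^2n=2E^\eta A_n$. Proposition \ref{p:exp} with $\theta=1$ and $\phi=1$ gives
\begin{equation}\label{varexp}
E^\eta X_n^2-\sigma^2n+2\beta Z_n(1)\prec n^{11/16}.
\end{equation}
By Lemma \ref{l:clt}, $n^{-3/4}Z_n(1)$ converges in law to a centred Gaussian variable with variance
\[
\rho(1-\rho)\int_0^1\!\!\int_0^1\frac{\dd s\dd t}{\sqrt{2\pi(\sigma^2(s+t)+2|t-s|)}}
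=\frac{8\rho(1-\rho)}{3\sqrt{2\pi}\,\big(\sqrt{2+\sigma^2}+\sqrt2\,\sigma\big)} .
\]
This proves \eqref{varclt}.

Now fix $\theta<1$, and put $\phi^x(t,y)=\gamma'_{\sigma^2(1-t)}(x-y)$ and
\[
\tilde G_n^\theta(x)=n^{-3/4}E^\eta\int_0^{\theta n}\phi^x(s/n,X_s/\sqrt n)\dd A_s .
\]
Then $G_n^\theta(x)$ is the mean over $\chi$ of $\tilde G_n^\theta(x+\epsilon_n\chi)$. For $t\le\theta$, each derivative of $\phi^x(t,y)$ is bounded by a multiple of $e^{-|x-y|}$. So \eqref{ibp}, the Cauchy--Schwarz inequality, \eqref{K} and Lemma \ref{l:tail} give
\[
|\tilde G_n^\theta(x)|+|\partial_x\tilde G_n^\theta(x)|\le C_\theta Ke^{-|x|/2}.
\]
Hence $(\tilde G_n^\theta)_n$ is tight in $C_0(\RR)$, and $\sup|G_n^\theta-\tilde G_n^\theta|\to0$ in probability. Proposition \ref{p:exp} and Lemma \ref{l:clt} identify the finite-dimensional limits. Thus, jointly for finitely many $\theta<1$, the functions $G_n^\theta$ converge in law in $C_0(\RR)$ to
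\[
\G^\theta(x)=-\beta\int_0^\theta\Y_t\big(\gamma_{\sigma^2t}\,\phi^x(t,\cdot)\big)\dd t .
\]

By \eqref{tailG} and Fatou's lemma, $E\sup|\G^{\theta_{l'}}-\G^{\theta_l}|\le C2^{-l/7}$ for $l'>l$. So $\G^{\theta_l}$ converges in $C_0(\RR)$ as $l\to\infty$. The limit is a version of $\G$, whose defining integral converges in $L^2$ because the integrand has norm at most $Ct^{-1/4}(1-t)^{-3/4}$. Using \eqref{tailG} again, we conclude that $G_n$ converges in law to $\G$ in $C_0(\RR)$. Finally, \eqref{sand} and the tightness of $(G_n)$ show that $\sup|\G_n-G_n|\to0$ in probability.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t1}]
Let $F$ be the quenched distribution function of $\hat X=X_n/(\sigma\sqrt n)$, and put
\[
\mathcal V_n=|E^\eta\hat X^2-1|\le2\int|x|\,|F(x)-\Phi(x)|\dd x .
\]
Let $R\ge1$. The range $|x|\le R$ contributes at most $2R^2D_n$ to the right side. It also contributes at most $2R\,\W_1(n)$, since $\int|F-\Phi|\le\W_1(n)$. For any coupling, the range $|x|>R$ contributes at most
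\[
\frac2R\int x^2|F-\Phi|\dd x\le\frac2{3R}E|\hat X^3-B_1^3|\le\frac CR\|\hat X-B_1\|_2,
\]
because $E^\eta\hat X^4\le C$ by Lemma \ref{l:tail}. Hence, for either choice of $\delta_n$,
\begin{equation}\label{interp}
\mathcal V_n\le2R^2\delta_n+CR^{-1}\W_2(n)\qquad\text{for all }R\ge1 .
\end{equation}

By \eqref{varclt}, $n^{1/4}\mathcal V_n$ has an almost surely positive limit in law. By \eqref{Wup}, $n^{1/4}\W_2(n)$ is tight. Taking $R$ large in \eqref{interp} gives the lower bound in (a).

By the Borel--Cantelli lemma, the left side of \eqref{varexp} is almost surely $o(n^{3/4})$. So Lemma \ref{l:lil} gives $\mathcal V_n\ge an^{-1/4}\sqrt{\log\log n}$ infinitely often, almost surely. We have already shown that $\W_2(n)\le Cn^{-1/4}\sqrt{\log\log n}$ for all large $n$. A large deterministic $R$ in \eqref{interp} gives the lower bound in (b).
\end{proof}

\section{Technical lemmas}\label{s:tech}

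The first lemma is the moment form of Hoeffding's inequality and of Bernstein's inequality for martingales; for the latter see \cite{vdG}.

\begin{lemma}\label{l:conc}
Let $q\ge2$.
\begin{enumerate}
\item[(i)] If $\xi_y$ are independent and centred with $|\xi_y|\le1$, then $\|\sum_ya_y\xi_y\|_q\le C\sqrt q\,\|a\|_{\ell^2}$.
\item[(ii)] If $M$ is a martingale with $M_0=0$, jumps bounded by a constant $b$, and $\langle M\rangle_t\le v$ for a constant $v$, then $\|M_t\|_q\le C(\sqrt{qv}+qb)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:tail}
For every $\eta$, $N\ge1$ and $s\le N$, we have $E^\eta e^{|X_s|/\sqrt N}\le C$.
\end{lemma}

\begin{proof}
Since $c_t\le1$, the process $\exp(zX^i_t-2t(\cosh z-1))$ is a supermartingale. Take $z=\pm N^{-1/2}$ and sum over the coordinates.
\end{proof}

\begin{lemma}\label{l:ros}
Let $M$ be the compensated sum of jumps of size $f_e(v)$, made when $X$ jumps in direction $e$ at time $v$, where the $f_e$ are bounded and predictable. Let $p\ge2$, $s\le t$ and $T=\max(1,t-s)$, and define $H$ by
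\[
H^p=\frac1T\int_s^tE^\eta\max_e|f_e(v)|^p\dd v .
\]
Then $\|M_t-M_s\|_{p,\eta}\le Cp\sqrt T\,H$.
\end{lemma}

\begin{proof}
Use Taylor's formula and distinguish the cases $|h|\le|x|/p$ and $|h|>|x|/p$. This gives
\[
|x+h|^p-|x|^p-p|x|^{p-2}xh\le Cp^2|x|^{p-2}h^2+(Cp)^p|h|^p .
\]
The function $v\mapsto E^\eta|M_v-M_s|^p$ is nondecreasing. By It\^o's formula and H\"older's inequality, $z=\|M_t-M_s\|_{p,\eta}$ therefore satisfies
\[
z^p\le Cp^2z^{p-2}TH^2+(Cp)^pTH^p .
\]
Since $T^{1/p}\le\sqrt T$, the claim follows.
\end{proof}

\begin{lemma}[Superposition principle, {\cite[Theorem 8.2.1]{AGS}}]\label{l:super}
Let $(\mu_s)_{s\in[0,N]}$ be a weakly continuous family of probability measures on a Euclidean space. Suppose that $\partial_s\mu_s+\nabla\cdot(v_s\mu_s)=0$ in the sense of distributions, for a Borel field $v$ with $\int_0^N\!\int|v_s|^p\dd\mu_s\dd s<\infty$ for some $p>1$. Then there is a random absolutely continuous curve $(y_s)$ such that $y_s\sim\mu_s$ for every $s$, and almost surely $\dot y_s=v_s(y_s)$ for almost every $s$.
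\end{lemma}

The last two lemmas concern the exclusion process alone. The kernel in \eqref{Zn} satisfies
\begin{equation}\label{kl2}
\|k_s\|_{\ell^2(\ZZ)}\le C\max(s^{-1/4},s^{-1/2}).
\end{equation}

\begin{lemma}\label{l:clt}
Jointly for finitely many pairs $(\theta,\phi)$,
\[
n^{-3/4}Z_n(\phi)\Longrightarrow\int_0^\theta\Y_t\big(\gamma_{\sigma^2t}\,\phi(t,\cdot)\big)\dd t .
\]
\end{lemma}

\begin{proof}
Let $\Y^n_t(f)=n^{-1/4}\sum_yf(y/\sqrt n)\bar\eta_y(nt)$. For Schwartz test functions, the finite-dimensional distributions of $\Y^n$ converge to those of $\Y$; see \cite{Rav} and \cite[Chapter 11]{KL}. We have
\[
n^{-3/4}Z_n(\phi)=\int_0^\theta\Y_t^n(f_t)\dd t,\qquad f_t=\gamma_{\sigma^2t}\,\phi(t,\cdot).
\]
By \eqref{kl2}, the times $t\le\epsilon$ contribute $O(\epsilon^{3/4}+n^{-3/4})$ in $L^2(Q)$. By duality,
\[
E_Q[\bar\eta_x(s)\bar\eta_y(t)]=\rho(1-\rho)\pi_{|t-s|}(x,y).
\]
Hence the maps $t\mapsto\Y^n_t(f_t)$ from $[\epsilon,\theta]$ to $L^2(Q)$ are equicontinuous. The integral over $[\epsilon,\theta]$ is thus approximated by Riemann sums uniformly in $n$, and these sums converge in law.
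\end{proof}

\begin{lemma}\label{l:lil}
Let $Z_n=Z_n(1)$ with $\theta=1$. There is $a>0$ such that, almost surely, $Z_n\ge an^{3/4}\sqrt{\log\log n}$ infinitely often.
\end{lemma}

\begin{proof}
By duality,
\[
E_Q[Z_n\mid\eta(0)]=\sum_yw_n(y)\bar\eta_y(0),\qquad w_n(y)=\int_0^n\sum_z\gamma_{\sigma^2s}(z)\pi_s(z,y)\dd s .
\]
These weights satisfy $0\le w_n\le C\sqrt n$, $\sum w_n\ge an$ and $\sum y^2w_n(y)\le Cn^2$. By the Chebyshev and Cauchy--Schwarz inequalities,
\[
\sum_yw_n(y)^2\ge an^{3/2},\qquad\sum_{|y|>R\sqrt n}w_n(y)^2\le Cn^{3/2}R^{-2}.
\]

Let $n_j=j^{6j}$, and consider the disjoint sets
\[
I_j=\{y:\ j\sqrt{n_{j-1}}<|y|\le(j+1)\sqrt{n_j}\},\qquad j\ge2.
\]
The sum of $w_{n_j}(y)\bar\eta_y(0)$ over $y\notin I_j$ has variance at most $Cn_j^{3/2}j^{-2}$, so it is almost surely $o(n_j^{3/4})$. The sums over $y\in I_j$ are independent, and for large $j$ they have variances $v_j\ge an_j^{3/2}$. By the Berry--Esseen theorem, the $j$th sum exceeds $\sqrt{v_j\log j}$ with probability at least
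\[
1-\Phi(\sqrt{\log j})-Cn_j^{-1/4}.
\]
This is not summable in $j$. So, almost surely, $E_Q[Z_{n_j}\mid\eta(0)]\ge an_j^{3/4}\sqrt{\log j}$ for all $j$ in an infinite set determined by $\eta(0)$.

For the SSEP started from a deterministic configuration, the occupation variables at a fixed time are negatively correlated \cite[Proposition VIII.1.7]{Lig}. Since $k_s\ge0$, Minkowski's inequality and \eqref{kl2} give
\[
\Var(Z_n\mid\eta(0))\le\Big(\int_0^n\|k_s\|_{\ell^2}\dd s\Big)^2\le Cn^{3/2}.
\]
Along the infinite set above, the event $Z_{n_j}\ge\frac a2n_j^{3/4}\sqrt{\log j}$ therefore has conditional probability tending to $1$. Hence it occurs infinitely often, almost surely. Since $\log\log n_j\sim\log j$, the lemma follows.
\end{proof}

\end{document}
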